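# Tuning a PAC-Bayes bound after seeing the data: a direct calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** PAC-Bayes bounds contain a tuning parameter that must be fixed in advance. Existing ways of choosing it afterwards either inflate the leading constant or add a penalty that grows with the sample size or with the complexity of the posterior. Whether such a penalty is needed is a standing question. I show that, for nonnegative losses, log 2 suffices at every sample size. In particular, the factor $2\sqrt n$ in the PAC-Bayes-λ and PAC-Bayes-quadratic bounds can be replaced by 2. For sub-Gaussian losses, log 2 suffices if the bound is multiplied by a universal factor $1+o(1)$, and without that factor no constant suffices. The PAC-Bayes-kl upper bound holds with log 6 and the same factor. The proofs calibrate the nested sets behind a PAC-Bayes bound directly, as in the construction of an inferential model.

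*Keywords and phrases:* Anderson's inequality; generalization bound; inferential model; nested sets; Poisson process; validity.

## 1 Introduction

A PAC-Bayes bound is a confidence statement about the risks of all randomized predictors at once. For losses in $[0,1]$, the standard version (Langford and Seeger 2001; Maurer 2004) says that, with probability at least $1-\delta$,

$$n\,\mathrm{kl}(\hat r_Q,r_Q)\le K(Q)+\log\frac{2\sqrt n}{\delta}\quad\text{for all }Q. \tag{1}$$

Here $\hat r_Q$ and $r_Q$ are the empirical and true risks of a posterior $Q$, and $K(Q)$ is its divergence from the prior. Chernoff's bound for a single predictor has no factor $\sqrt n$. So why is it here?

The usual explanation is tuning. Catoni (2007) gives a bound without this factor for each fixed value of a parameter $\lambda$, but the best $\lambda$ depends on the data. Langford (2002, Problem 6.1.2) asked whether the resulting logarithmic term can be removed, and Foong et al. (2021) returned to the question. The same tuning problem arises for unbounded losses (Alquier 2021, Sec. 2.1.4; Rodríguez-Gálvez et al. 2024).

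Each available remedy has a cost that is not bounded.

- An arithmetic grid of $\lambda$ values costs order $\log n$.
- A geometric grid costs order $\log\log n$ and enlarges the leading constant.
- Hellström and Guedj (2024) keep the leading constant and replace $2\sqrt n$ by $\pi^2[1+\min\{n\hat r_Q,K(Q)\}]^2/3$.

The relaxations of (1) that are used as training objectives (Thiemann et al. 2017; Rivasplata et al. 2019) inherit its $2\sqrt n$.

My approach resembles an idea of Martin (2021), developed for a different purpose. He observed that a conservative confidence procedure determines nested sets in an auxiliary space. Assigning those sets their actual probabilities, one parameter value at a time, gives a valid plausibility contour and a procedure that is at least as efficient. The tuned PAC-Bayes bound also determines nested sets. For suitable auxiliary variables the nested sets are monotone or convex, and their probabilities can then be bounded with no union bound over $\lambda$.

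**"Theorem."** *For nonnegative losses, tuning costs at most $\log2$. For sub-Gaussian losses, it costs at most $\log 2$ and a factor $1+o(1)$, and that factor cannot be dropped.*

For Langford's question, this removes the $\sqrt n$ at every sample size from the relaxations just mentioned. It does the same for McAllester's (1999) square-root bound whenever the certified risk is at most $1/4$. For the kl form and the unrestricted square-root form, my answer falls short of an exact one by the factor $1+o(1)$.

Section 2 sets up the calibration and Section 3 carries it out. The main results are in Section 4, followed by remarks, an illustration, and open problems.

## 2 PAC-Bayes bounds and plausibility

### 2.1 Setup and notation

Let $X=(X_1,\dots,X_n)$ be iid from an unknown distribution $D$, and let $\delta\in(0,1)$. A prior $P$ on hypotheses $h$ is fixed in advance, and the loss $\ell_h(x)$ is jointly measurable. Write $r_h=\mathsf E\,\ell_h(X_1)$ and $\hat r_h=n^{-1}\sum_i\ell_h(X_i)$.

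A subscript $Q$ denotes an average over $h\sim Q$. The phrase "all $Q$" means all $Q$ with $K(Q)=\mathrm{KL}(Q\|P)<\infty$. The letter $C$ denotes an absolute constant that may change from line to line.

The Bernoulli and Poisson divergences are

$$\mathrm{kl}(q,r)=q\log\frac qr+(1-q)\log\frac{1-q}{1-r},\qquad d(q,r)=q\log\frac qr-q+r.$$

For $q<r$, differentiation in $r$ gives

$$\mathrm{kl}(q,r)=\int_q^r\frac{u-q}{u(1-u)}\,du,\quad d(q,r)=\int_q^r\frac{u-q}{u}\,du,\quad d(1-q,1-r)=\int_q^r\frac{u-q}{1-u}\,du. \tag{2}$$

I will also use the Donsker–Varadhan inequality,

$$\int f\,dQ\le K(Q)+\log\int e^f\,dP, \tag{3}$$

which is an equality when $dQ\propto e^f\,dP$. Inequality (1) holds for every $n\ge1$; see Foong et al. (2021, Corollary 2).

### 2.2 Calibrating the tuned bound

A fixed-$\lambda$ bound starts from nonnegative statistics $L_{h,\lambda}$, depending on $D$, with $\mathsf E L_{h,\lambda}\le1$. It applies Markov's inequality to $M_\lambda=\int L_{h,\lambda}\,dP$ and then uses (3). The tuned bound depends instead on $M^\star=\sup_\lambda M_\lambda$, whose mean can be large.

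Much as in Martin (2021), keep the nested sets $\{M^\star\le c\}$ and replace the Markov bound by their actual probabilities. Doing so for each $D$ gives the contour

$$\pi_x(D)=\mathsf P_D\{M^\star(X)\ge M^\star(x)\},$$

which is valid in the sense that $\mathsf P_D\{\pi_X(D)\le\delta\}\le\delta$.

Suppose that $\mathsf P_D(M^\star>c)\le\kappa/c$ for all $c$ and $D$. Then $\pi_x(D)\le\kappa/M^\star(x)$. By (3), every $D$ with plausibility above $\delta$ satisfies

$$\int\log L_{h,\lambda}\,dQ\le K(Q)+\log(\kappa/\delta)\quad\text{for all $Q$ and all $\lambda$}.$$

Tuning therefore costs at most $\log\kappa$, and the task is to bound $\kappa$.

## 3 Calibration through nested sets

The following is the first-passage argument behind Ville's (1939) inequality. The martingale property is replaced by a condition on a single chain of sets.

**Lemma 1.** *Let $M_1,\dots,M_m$ be nonnegative with means at most 1. Fix $c>0$ and put $S_k=\{\max_{j\le k}M_j\le c\}$. If*

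$$\mathsf E(M_{k+1}1_{S_k})\le\mathsf E(M_k1_{S_k}),\qquad 1\le k<m, \tag{4}$$

*then $\mathsf P(\max_kM_k>c)\le1/c$.*

*Proof.* Let $S_0$ be the whole space, $a_0=1$, and $a_k=\mathsf E(M_k1_{S_k})$. Then

$$c\,\mathsf P(S_{k-1}\setminus S_k)\le\mathsf E(M_k1_{S_{k-1}})-a_k\le a_{k-1}-a_k.$$

Sum over $k$. ∎

### 3.1 Using a Poisson auxiliary variable

**Lemma 2.** *Let $g_{h,\lambda}(x)\ge0$ be jointly measurable in $(h,x)$, for $\lambda$ in a countable set of reals. Suppose that either*

*(i) $g\le1$ and $g$ is nonincreasing in $\lambda$, or*

*(ii) $g\ge1$, $g$ is bounded for each $\lambda$, and $g$ is nondecreasing in $\lambda$.*

*For a sequence of any finite length $m$, define*

$$M_\lambda(x_1,\dots,x_m)=\int e^{\,n\{1-\mathsf Eg_{h,\lambda}(X_1)\}}\prod_{i=1}^m g_{h,\lambda}(x_i)\,P(dh).$$

*Then $\mathsf P\{\sup_\lambda M_\lambda(X)>c\}\le2/c$ for all $c>0$.*

*Proof.* By monotone convergence it suffices to treat $\lambda_1<\dots<\lambda_m$. Extend $X$ to an infinite iid sequence, and let $N$ be an independent Poisson variable with mean $n$. Then $U=(X_1,\dots,X_N)$ is a Poisson process with intensity $nD$.

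Let $\mathsf P_{h,\lambda}$ be the law of a Poisson process with intensity $ng_{h,\lambda}\,dD$. The integrand defining $M_\lambda(U)$ is the density of $\mathsf P_{h,\lambda}$ with respect to the law of $U$. So, for every measurable set $S$ of configurations,

$$\mathsf E\{M_\lambda(U)1_S(U)\}=\int\mathsf P_{h,\lambda}(S)\,P(dh).$$

In case (i), adding a point cannot increase any $M_\lambda$. The sets $S_k$ of Lemma 1 are therefore closed under adding points. A process with law $\mathsf P_{h,\lambda_{k+1}}$ can be obtained by thinning one with law $\mathsf P_{h,\lambda_k}$. Hence

$$\mathsf P_{h,\lambda_{k+1}}(S_k)\le\mathsf P_{h,\lambda_k}(S_k)\quad\text{for every }h.$$

Integrating over $h$ gives (4), and so $\mathsf P\{M^\star(U)>c\}\le1/c$.

On the event $\{N\le n\}$ we have $M^\star(U)\ge M^\star(X)$. By independence,

$$\mathsf P(N\le n)\,\mathsf P\{M^\star(X)>c\}\le1/c.$$

A Poisson variable with integer mean $n$ has median $n$ (Choi 1994), which proves case (i).

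In case (ii), the sets $S_k$ are closed under deleting points and the thinning runs the other way. Thus (4) holds again, and the last step uses $\{N\ge n\}$. ∎

The last step is the familiar factor-two comparison between fixed and Poisson sample sizes for monotone events (Mitzenmacher and Upfal 2005, Ch. 5).

### 3.2 Using a Gaussian auxiliary variable

Let $\gamma\sim\mathsf N(0,I_n)$. Anderson (1955) proved that if $S$ is convex and $S=-S$, then $\lambda\mapsto\mathsf P(\gamma+\lambda a\in S)$ is nonincreasing on $[0,\infty)$ for every $a\in\mathbb R^n$.

**Lemma 3.** *Let $h\mapsto a_h\in\mathbb R^n$ be measurable, and put*

$$M_\lambda=\int\exp\{\lambda\langle a_h,\gamma\rangle-\lambda^2\|a_h\|^2/2\}\,P(dh).$$

*For any finite set of real $\lambda$, $\mathsf P(\max_\lambda M_\lambda>c)\le2/c$.*

*Proof.* For $\lambda\ge0$, put $\bar M_\lambda=(M_\lambda+M_{-\lambda})/2$. This is an even convex function of $\gamma$ with mean 1. Order the values of $|\lambda|$ increasingly and form the sets $S_k$ from $\bar M$. They are symmetric and convex, so

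$$\mathsf E(\bar M_\lambda1_{S_k})=\int\mathsf P(\gamma+\lambda a_h\in S_k)\,P(dh)$$

is nonincreasing in $\lambda\ge0$. Apply Lemma 1 and use $M_\lambda\le2\bar M_{|\lambda|}$. ∎

To return to the data, I use Lindeberg's replacement method with a smoothed maximum, as in Chatterjee (2006) and Chernozhukov et al. (2013). The smoothing is chosen to make the error multiplicative, so the result is uniform in $\delta$.

**Lemma 4.** *Let $|\xi_h|\le1$, $\mathsf E\xi_h(X_1)=0$, and $v_h=\mathsf E\xi_h(X_1)^2$. Put $t=n^{1/14}$ and $\Lambda=6t/\sqrt n$. If $n$ exceeds an absolute constant, then, with probability at least $1-\delta$, for all $Q$ and all $|\lambda|\le\Lambda$,*

$$\lambda\sum_{i=1}^n\xi_Q(X_i)-\frac{n\lambda^2v_Q}2\le K(Q)+\log\frac2\delta+\frac{C\log n}{t}. \tag{5}$$

*Proof.* Let $p=\lceil t\rceil$, and take $n$ large enough that $p\ge2$ and $p\Lambda\le1$. Let $\mathcal G=\{k\Lambda/n:k=-n,\dots,n\}$. Fix $c>0$. For bounded measurable $y(h,\lambda)$, define

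$$\Psi(y)=\phi\Bigl(\sum_{\lambda\in\mathcal G}\Bigl\{\frac1c\int e^{y(h,\lambda)}P(dh)\Bigr\}^p\Bigr),\qquad\phi(s)=\frac s{1+s}.$$

Take $\gamma$ independent of $X$. For $u\in[0,1]$, put

$$Y_i(u)=u\lambda\xi_h(X_i)-\tfrac12u^2\lambda^2v_h,\qquad \tilde Y_i(u)=u\lambda\gamma_i\xi_h(X_i)-\tfrac12u^2\lambda^2\xi_h(X_i)^2.$$

*Matching two derivatives.* Fix $i$ and condition on $y=\sum_{j<i}\tilde Y_j(1)+\sum_{j>i}Y_j(1)$, which is independent of $(X_i,\gamma_i)$. Let $G(u)=\Psi(y+Y_i(u))$ and $\tilde G(u)=\Psi(y+\tilde Y_i(u))$.

Both equal $\Psi(y)$ at zero, and both first derivatives at zero have mean zero. Writing $\xi=\xi_h(X_i)$, the second derivatives are

$$G''(0)=\Psi''(y)[\lambda\xi,\lambda\xi]-\Psi'(y)[\lambda^2v],\qquad\tilde G''(0)=\gamma_i^2\,\Psi''(y)[\lambda\xi,\lambda\xi]-\Psi'(y)[\lambda^2\xi^2].$$

These have the same mean, since $\Psi'(y)$ is integration against a finite measure.

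*Bounding the third.* Call a positive function $f$ on $[0,1]$ $A$-regular if $|f^{(j)}|\le A^jf$ for $j=1,2,3$. Positive sums and integrals preserve this property. By Leibniz's rule, the $p$th power of an $A$-regular function is $pA$-regular.

Put $a=\Lambda(2+|\gamma_i|)$. The first two derivatives of $Y_i$ and $\tilde Y_i$ are bounded by $a$ and $a^2$, and the third vanishes. Their exponentials are therefore $2a$-regular, and the argument of $\phi$ is $A$-regular with $A=2pa$.

Since $s^j|\phi^{(j)}(s)|\le j!\,\phi(s)$, the chain rule gives $|G'|\le AG$ and $|G'''|\le13A^3G$. The same bounds hold for $\tilde G$. Taylor's theorem and $p\Lambda\le1$ now give

$$|\mathsf EG(1)-\mathsf E\tilde G(1)|\le\tfrac{13}3\,\mathsf E(A^3e^A)\,\Psi(y)\le C(p\Lambda)^3\,\Psi(y).$$

Also $\mathsf E\tilde G(1)\ge\mathsf E(e^{-A})\Psi(y)\ge\Psi(y)/C$. Hence $\mathsf EG(1)\le\{1+C(p\Lambda)^3\}\mathsf E\tilde G(1)$. Replacing all $n$ terms, and noting that $n(p\Lambda)^3\le C/t$, we obtain

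$$\mathsf E\,\Psi\Bigl(\sum_iY_i(1)\Bigr)\le e^{C/t}\;\mathsf E\,\Psi\Bigl(\sum_i\tilde Y_i(1)\Bigr).$$

*Calibrating.* Let $M^\star$ and $\tilde M^\star$ be the maxima over $\mathcal G$ of $\int e^{\sum_iY_i(1)}dP$ and $\int e^{\sum_i\tilde Y_i(1)}dP$. Given $X$, Lemma 3 applies to $\tilde M^\star$ with $a_h=(\xi_h(X_i))_{i\le n}$. The last expectation is therefore at most

$$\int_0^1\mathsf P\{(2n+1)(\tilde M^\star/c)^p>u\}\,du\le\frac2c\,(2n+1)^{1/p}\frac p{p-1}.$$

If $M^\star>c':=cp^{1/p}$, then $\Psi(\sum_iY_i(1))>p/(p+1)$. Consequently

$$\mathsf P(M^\star>c')\le\frac2{c'}\,\{p(2n+1)\}^{1/p}\,\frac{p+1}{p-1}\,e^{C/t}\le\frac2{c'}\,e^{C(\log n)/t}.$$

Together with (3), this proves (5) on $\mathcal G$. The left side of (5) is a concave quadratic in $\lambda$, and $\mathcal G$ contains $\pm\Lambda$. Its maximum over $[-\Lambda,\Lambda]$ thus exceeds its maximum over $\mathcal G$ by at most $\Lambda^2/n\le1/t$. ∎

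## 4 Main results

### 4.1 Nonnegative losses

**Theorem 1.** *Let $b=K(Q)+\log(2/\delta)$.*

*(a) If $\ell\ge0$, then, with probability at least $1-\delta$, for all $Q$ and all $\lambda>0$,*

$$\int\mathsf E\{1-e^{-\lambda\ell_h(X_1)}\}\,Q(dh)\le\lambda\hat r_Q+\frac bn. \tag{6}$$

*(b) If $0\le\ell\le1$, then, with probability at least $1-\delta$,*

$$n\,d(\hat r_Q,r_Q)\le b\quad\text{for all $Q$ with }\hat r_Q<r_Q.$$

*The same statement holds with $\hat r_Q>r_Q$ in place of $\hat r_Q<r_Q$.*

*Proof.* Apply Lemma 2(i) to $g=e^{-\lambda\ell}$, for positive rational $\lambda$, with $c=2/\delta$. Then (3) gives (6) for rational $\lambda$, and continuity gives the rest.

For $\ell\in[0,1]$, concavity gives $1-e^{-\lambda\ell}\ge(1-e^{-\lambda})\ell$. If $q<r$, then $\sup_{\lambda>0}\{(1-e^{-\lambda})r-\lambda q\}=d(q,r)$. This proves the first half of (b).

For the second half, apply Lemma 2(ii) to $g=e^{\lambda\ell}$ and use $e^{\lambda\ell}-1\le(e^\lambda-1)\ell$. If $q>r$, then $\sup_{\lambda>0}\{\lambda q-(e^\lambda-1)r\}=d(q,r)$. ∎

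**Corollary.** *On the event in Theorem 1(a), every $Q$ with $s_Q=\int\mathsf E\ell_h^2\,dQ<\infty$ satisfies*

$$r_Q\le\hat r_Q+\sqrt{2s_Qb/n}. \tag{7}$$

*If $0\le\ell\le1$, then also, for all $Q$ and all $\lambda\in(0,2)$,*

$$r_Q\le\frac{\hat r_Q}{1-\lambda/2}+\frac b{n\lambda(1-\lambda/2)},\qquad r_Q\le\Bigl(\sqrt{\hat r_Q+\frac b{2n}}+\sqrt{\frac b{2n}}\Bigr)^2, \tag{8}$$

*and $r_Q\le\hat r_Q+\sqrt{b/(2n)}$ whenever the right side is at most $1/4$.*

*Proof.* Substituting $1-e^{-u}\ge u-u^2/2$ in (6) gives

$$\lambda(r_Q-\hat r_Q)-\lambda^2s_Q/2\le b/n.$$

Optimizing over $\lambda$ gives (7). For losses in $[0,1]$ we have $s_Q\le r_Q$, so this display and (7) rearrange to (8).

Finally, let $r_0=\hat r_Q+\sqrt{b/(2n)}\le1/4$. The function $r\mapsto(r-\hat r_Q)^2/(2r)$ is strictly increasing for $r>\hat r_Q$, and it is at least $b/n$ at $r_0$. So (7) forces $r_Q\le r_0$. ∎

The two inequalities in (8) are the PAC-Bayes-λ and PAC-Bayes-quadratic bounds, with 2 in place of $2\sqrt n$. Inequality (7) needs only a second moment, so it covers heavy-tailed losses.

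### 4.2 Sub-Gaussian and bounded losses

**Theorem 2.** *There is an absolute constant $C$ such that the following hold with $\varepsilon_n=Cn^{-1/14}\log(2n)$.*

*(a) Suppose that $\mathsf Ee^{\lambda(r_h-\ell_h)}\le e^{\lambda^2\sigma^2/2}$ for all $h$ and all real $\lambda$. With probability at least $1-\delta$, for all $Q$,*

$$\frac{n(r_Q-\hat r_Q)^2}{2\sigma^2}\le(1+\varepsilon_n)\Bigl\{K(Q)+\log\frac2\delta\Bigr\}.$$

*(b) Suppose that $0\le\ell\le1$. With probability at least $1-\delta$, for all $Q$ with $\hat r_Q<r_Q$,*

$$n\,\mathrm{kl}(\hat r_Q,r_Q)\le(1+\varepsilon_n)\Bigl\{K(Q)+\log\frac6\delta\Bigr\}.$$

In (a), $r_Q-\hat r_Q$ means $\int(r_h-\hat r_h)\,dQ$.

*Proof of (a).* Rescale so that $\sigma=1$. Write $\xi_h=r_h-\ell_h$, $Z_h=\sum_i\xi_h(X_i)$, $t=n^{1/14}$, and $b=K(Q)+\log(2/\delta)\ge\log2$.

I first record a standard crude bound. Averaging $\mathsf Ee^{\lambda Z_h}\le e^{n\lambda^2/2}$ over $\lambda\sim\mathsf N(0,1/(n+1))$ gives $\mathsf E\exp\{Z_h^2/(2n+2)\}\le\sqrt{n+1}$. By Markov's inequality, (3), and Jensen's inequality, except with probability $\delta/(4n)$,

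$$\frac{Z_Q^2}{2n}\le\Bigl(1+\frac1n\Bigr)\bigl\{b+\log(2n\sqrt{n+1})\bigr\}\quad\text{for all }Q.$$

This proves the claim for bounded $n$, after enlarging $C$, and for all $Q$ with $b\ge t$. It remains to treat large $n$ and $b<t$. In that case the display gives $|Z_Q|\le2\sqrt{nt}$.

Next, truncate. Put $T=2\sqrt{\log n}$, clip $\xi_h$ to $[-T,T]$, and subtract the mean to obtain $\xi_h'$. Then $|\xi_h'|\le2T$, and its variance is at most 1. With $w_h=(|\xi_h|-T)_+$, we have $|\xi_h-\xi_h'|\le w_h+\mathsf Ew_h$. By Cauchy–Schwarz,

$$\mathsf Ee^{w_h}\le1+\{\mathsf Ee^{2|\xi_h|}\,\mathsf P(|\xi_h|>T)\}^{1/2}\le1+6/n.$$

In particular $\mathsf Ew_h\le6/n$. Let $Z_h'=\sum_i\xi_h'(X_i)$. Apply Markov's inequality and (3) to $\sum_iw_h(X_i)$. Except with probability $\delta/(4n)$, every $Q$ with $b<t$ satisfies

$$|Z_Q-Z_Q'|\le b+\log(2n)+12\le2t.$$

Finally, apply Lemma 4 to $\xi'/(2T)$ with error probability $\delta\{1-1/(2n)\}$. Put $\lambda=Z_Q/n$. For large $n$, $2T|\lambda|\le4T\sqrt{t/n}\le\Lambda$, so (5) applies at $2T\lambda$. Therefore

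$$\frac{Z_Q^2}{2n}=\lambda Z_Q-\frac{n\lambda^2}2\le\lambda Z_Q'-\frac{n\lambda^2}2+2t|\lambda|\le b+\frac{C\log n}t.$$

The three error probabilities sum to $\delta$, and $b\ge\log2$. ∎

*Proof of (b).* Now put $b=K(Q)+\log(6/\delta)$, $q=\hat r_Q$, $r=r_Q$, and $x=r-q>0$. Apply (1) with error probability $\delta/(2n)$. It gives $n\,\mathrm{kl}(q,r)\le b+\frac32\log n$, which suffices for bounded $n$ and for $b\ge t$. So suppose that $n$ is large and $b<t$. Then $n\,\mathrm{kl}(q,r)\le2t$.

Apply the following three results, each with error probability $\delta\{1-1/(2n)\}/3$:

- the first half of Theorem 1(b), to $\ell$;
- the second half of Theorem 1(b), to $1-\ell$;
- Lemma 4, to $\xi_h=r_h-\ell_h$.

All three right sides are at most $b'=b+C(\log n)/t$. It suffices to prove

$$n\,\mathrm{kl}(q,r)\le b'/(1-1/t). \tag{9}$$

By (2), $\mathrm{kl}(q,r)\le d(q,r)/(1-r)$ and $\mathrm{kl}(q,r)\le d(1-q,1-r)/q$. Hence (9) holds if $r\le1/t$ or $q\ge1-1/t$.

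Otherwise, put $v=r(1-r)$. Pinsker's inequality gives $x\le\sqrt{t/n}$. For large $n$, it follows that $v\ge1/(4t)$ and $x\le v/t$. Since $|u(1-u)-v|\le x$ on $[q,r]$, (2) gives

$$\frac{x^2}{4v}\le\mathrm{kl}(q,r)\le\frac{x^2}{2v(1-1/t)}.$$

The first inequality shows that $\lambda=x/v\le\sqrt{8t/(nv)}\le\Lambda$. Also $v_Q\le\int r_h(1-r_h)\,dQ\le v$. Thus (5) gives $nx^2/(2v)\le b'$, and the second inequality gives (9). ∎

With $\sigma^2=1/4$, part (a) is McAllester's square-root bound. Apart from $1+\varepsilon_n$, its constants are those of the two-sided Hoeffding bound for one predictor. The sequence $\varepsilon_n$ does not depend on the prior, the loss, $D$, $Q$, or $\delta$.

### 4.3 The factor is necessary for sub-Gaussian losses

**Theorem 3.** *For every $n\ge1$, $c>0$, and $\eta>0$, there is a learning problem with the following two properties. First, $\ell_h(X_1)\sim\mathsf N(0,1)$ for every $h$. Second, with probability at least $1-\eta$, some $Q$ satisfies $r_Q>\hat r_Q$ and*

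$$n(r_Q-\hat r_Q)^2/2>K(Q)+c.$$

The construction lets each observation favor one randomly chosen size of deviation, much as in the extremal examples for Hommel's (1983) inequality.

*Proof.* Let $\varphi$ be the standard normal density, and choose integers $J>10ne^c$ and $N>n^2/\eta$. Put $I_j=[J+j,J+j+1)$ for $j=1,\dots,J$, and let $I=\bigcup_jI_j$. Define

$$g_j=\frac\varphi J\Bigl(1-\frac{1_I}n+\frac Jn1_{I_j}\Bigr),\qquad p_j=\int g_j,\qquad f_j=g_j/p_j.$$

Then $\sum_jp_jf_j=\varphi$. Since $J\varphi(J)\le1/4$, we also have $Jp_j\le1+1/(4n)$.

An observation is a triple $(j,k,u)$ with independent components. The index $j$ has probabilities $p_j$, $k$ is uniform on $\{1,\dots,N\}$, and $u$ is uniform on $[0,1)$. Let $P$ be uniform on $[0,1)^N$. With $F_j$ the distribution function of $f_j$, and the convention $F_j^{-1}(0)=0$, set

$$\ell_h(j,k,u)=-F_j^{-1}\bigl((u+h_k)\bmod1\bigr).$$

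For each fixed $h$, this loss is standard normal.

With probability at least $1-\eta$, the sampled values $k_1,\dots,k_n$ are distinct. For such a sample and $h\sim P$, the variables $-\ell_h(X_i)$ are independent with densities $f_{j_i}$. Hence

$$M_\lambda:=\int e^{n\lambda(r_h-\hat r_h)-n\lambda^2/2}\,dP=\prod_{i=1}^nm_{j_i}(\lambda),$$

where

$$m_j(\lambda)=\int e^{\lambda y-\lambda^2/2}f_j(y)\,dy\ge\frac{1-\frac1n+\frac Jn\int_{I_j}\varphi(y-\lambda)\,dy}{1+\frac1{4n}}.$$

Take $\lambda$ to be the midpoint of $I_{j_1}$. The integral over $I_{j_1}$ then exceeds $0.38$, and $(1-1/n)^{n-1}\ge e^{-1}$. Therefore

$$M_\lambda\ge0.38\,e^{-5/4}J/n>J/(10n)>e^c.$$

The corresponding Gibbs posterior $Q$ has finite divergence, and equality in (3) gives

$$n\lambda(r_Q-\hat r_Q)-n\lambda^2/2>K(Q)+c.$$

This implies $r_Q>\hat r_Q$, and its left side is at most $n(r_Q-\hat r_Q)^2/2$. ∎

So $\varepsilon_n$ cannot be set to zero in Theorem 2(a), even if $\log(2/\delta)$ is replaced by an arbitrary function of $n$ and $\delta$.

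## 5 Technical remarks

### 5.1 On the constants

If the sample size is itself Poisson with mean $n$, and $\hat r_h$ is the total loss divided by $n$, then the last step of Lemma 2 is not needed. Theorem 1 then holds with $\log(1/\delta)$, so tuning is free. This is optimal: a single binary loss with mean $r$ has $\hat r=0$ with probability $e^{-nr}$, and $d(0,r)=r$.

For fixed sample sizes, the same example with $r$ of order $1/n$ shows that the 2 in Theorem 1 cannot be lowered below 1.

Theorem 2 is an asymptotic statement. Its constant is not optimized, and I do not claim that it improves numerically on (1) at practical sample sizes.

### 5.2 Why the nested sets matter

Lemma 3 and Theorem 3 both concern losses with exactly Gaussian marginal distributions. Tuning costs at most $\log2$ in the first and an unbounded amount in the second. The difference lies in the joint behavior across hypotheses. An argument that uses only the moment generating function of each hypothesis cannot detect it. The shape of the sets $S_k$ does.

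## 6 Illustration

Take a loss in $[0,1]$ with $n=10{,}000$, $\delta=0.05$, $K(Q)=2$, and $\hat r_Q=0.02$.

| Method | Upper bound on $r_Q$ |
|---|---|
| Maurer's bound (1) | 0.0270 |
| Hellström and Guedj (2024) | 0.0263 |
| Theorem 1(b) | 0.0252 |
| kl form with no penalty (a benchmark, not a guarantee) | 0.0247 |

Theorem 1 closes about four fifths of the gap between Maurer's bound and the benchmark. Because $d\le\mathrm{kl}$, it does not dominate (1) everywhere. By (2), its advantage is greatest when the risk and the divergence are small.

## 7 Extensions and open problems

The losses in Theorem 3 are unbounded. For losses in $[0,1]$, I have not determined whether the factor $1+\varepsilon_n$ can be removed from Theorem 2 at the price of a larger absolute constant. The proof does give a bounded additive penalty for the square-root form whenever $K(Q)+\log(2/\delta)<n^{1/14}$. The best constant in Theorem 1 for a fixed sample size is also open.

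## 8 Conclusion

A tuned PAC-Bayes bound determines a nested family of sets, and these can be calibrated directly. A Poisson auxiliary variable makes the sets monotone, which bounds the cost of tuning by $\log2$ for every nonnegative loss. A Gaussian auxiliary variable makes them convex, which gives the same answer asymptotically for sub-Gaussian losses, where no exact version is possible.
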